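\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Single-time rigidity of product-form Poisson distributions for reaction networks with higher order complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
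Anderson, Schnoerr and Yuan proved that a stochastic mass action system started from a product of Poissons keeps that form for all time exactly when their dynamical and restricted (DR) complex balance condition holds. We show that for a large class of nonlinear networks a single time decides the matter. Assume only that the initial distribution has tails of at most Poisson type. If the distribution is a product of Poissons at one positive time, then it is a product of Poissons at every time, including time zero, and the DR condition holds. The class contains all weakly reversible binary networks, all binary networks in which every species degrades, and all networks whose higher order complexes have a common order of at least three. For an arbitrary network we reach the same conclusion from any set of times with an accumulation point in $(0,\infty)$.
\end{abstract}

\section{Introduction}

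When molecules are few, a reaction network is usually modeled by a continuous-time Markov chain on $\Z^d_{\ge0}$ that records the count of each species \cite{AK}. The distribution $P_t$ of this chain can seldom be computed, and many of the known exceptions are products of Poisson distributions,
\[
\pi_c(x)=\prod_{i=1}^d e^{-c_i}\frac{c_i^{x_i}}{x_i!},\qquad x\in\Z^d_{\ge0}.
\]

Anderson, Craciun and Kurtz \cite{ACK} showed that $\pi_c$ is stationary when $c$ is complex balanced in the sense of Horn and Jackson \cite{HJ}, and Cappelletti and Wiuf \cite{CW} proved the converse. Later work on product forms and complex balance, such as \cite{HWX,PH}, also concerns stationary distributions. Away from stationarity, Gardiner and Chaturvedi \cite{GC} and Jahnke and Huisinga \cite{JH} showed that the Poisson form is preserved when all complexes have order at most one. The work closest to ours, and the strongest we know of for general networks, is that of Anderson, Schnoerr and Yuan \cite[Theorem 3.1]{ASY}. They assume $P_0=\pi_a$ with $a\in\R^d_{>0}$, and prove that $P_t$ is a product of Poissons \emph{for all} $t\ge0$ if and only if the deterministic trajectory from $a$ satisfies the DR condition (Definition \ref{def:DR}).

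If the DR condition fails, that theorem says only that the Poisson form is lost at some time. This leaves two questions. Can the form be recovered later? Can it be reached from an initial distribution that is not Poisson? Theorem \ref{thm:main} answers both in the negative for a large class of networks and light-tailed initial distributions. In that class, ``for all $t$'' can be replaced by ``for one $t>0$'', and the Poisson form of $P_0$ changes from a hypothesis into a conclusion. For every other network the theorem shows that the positive times at which $P_t$ is Poisson are isolated, unless $P_t$ is Poisson throughout.

Section \ref{sec:model} sets up the models and the structural conditions. Section \ref{sec:results} explains the mechanism, then states and proves the theorem. Section \ref{sec:examples} contains examples, one of which shows that a tail assumption is necessary. The more technical proofs are in the appendices.

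\section{Mathematical model}\label{sec:model}

We write $|x|=\sum_i|x_i|$, $x!=\prod_ix_i!$, $c^y=\prod_ic_i^{y_i}$ and $(x)_y=\prod_ix_i(x_i-1)\cdots(x_i-y_i+1)$. The unit vectors are $e_i$, and $C$ denotes a constant that may change from line to line.

\begin{definition}
A \emph{reaction network} consists of species $S_1,\dots,S_d$, a finite set $\cC\subset\Z^d_{\ge0}$ of complexes, and finitely many reactions $y_k\to y_k'$ between distinct complexes. Reaction $k$ has source $y_k$, product $y_k'$, reaction vector $\zeta_k=y_k'-y_k$ and rate constant $\kappa_k>0$. The \emph{order} of a complex $z$ is $|z|$. The network is \emph{weakly reversible} if every reaction lies on a directed cycle of reactions.
\end{definition}

\noindent\textbf{Stochastic model.} The chain $X_t$ jumps from $x$ to $x+\zeta_k$ at rate $\kappa_k(x)_{y_k}$. It has initial distribution $\mu$ and is killed if it explodes. The probabilities $P_t(x)=\PP(X_t=x)$ solve the master equation
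\begin{equation}\label{eq:CME}
\partial_tP_t(x)=\sum_k\kappa_k\big[(x-\zeta_k)_{y_k}P_t(x-\zeta_k)-(x)_{y_k}P_t(x)\big],
\end{equation}
where $P_t=0$ off $\Z^d_{\ge0}$. They are the increasing limits, as $R\to\infty$, of the probabilities $P^R_t(x)$ for the chain killed outside $\{|x|\le R\}$. If $P_t(x)>0$ for one $t>0$, then this holds for all $t>0$.

We say that $P_t$ \emph{is Poisson} if $P_t=\pi_c$ for some $c\in\R^d_{>0}$. We call $\mu$ \emph{light-tailed} if $\mu(x)\le C^{1+|x|}/x!$ for all $x$. Products of Poissons and finitely supported distributions are light-tailed.

\medskip
\noindent\textbf{Deterministic model.} For $z\in\Z^d_{\ge0}$, the net flux into $z$ at concentration $c$ is
\[
D_z(c)=\sum_{k:y_k'=z}\kappa_kc^{y_k}-\sum_{k:y_k=z}\kappa_kc^{y_k}.
\]
We have $\sum_zD_z=0$, and the mass action equation reads
\begin{equation}\label{eq:ODE}
\dot c=\sum_zD_z(c)\,z .
\end{equation}

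\begin{definition}\label{def:DR}
A vector $c$ is a \emph{DR point} if $D_z(c)=0$ whenever $|z|\ge2$. A solution of \eqref{eq:ODE} satisfies the \emph{DR condition} of \cite{ASY} if $c(t)$ is a DR point for every $t\ge0$.
\end{definition}

The following is a form of the computation in \cite[Lemmas 3.2 and 3.3]{ASY}. For $c\in\R^d_{>0}$ let
\[
L_cf(x)=\sum_k\kappa_kc^{-\zeta_k}(x)_{y_k'}\big(f(x-\zeta_k)-f(x)\big).
\]
This is the generator of a mass action chain with every reaction reversed.

\begin{lemma}\label{lem:id}
Let $c(t)\in\R^d_{>0}$ be continuously differentiable. Then $g=P_t/\pi_{c(t)}$ satisfies
\begin{equation}\label{eq:id}
\partial_tg=L_cg+\Big[\sum_zD_z(c)\frac{(x)_z}{c^z}-\sum_i\dot c_i\Big(\frac{x_i}{c_i}-1\Big)\Big]g .
\end{equation}
If $g\equiv1$ and $\partial_tg\equiv0$ at some time, then at that time $c$ is a DR point and \eqref{eq:ODE} holds.
\end{lemma}

\begin{proof}
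Divide \eqref{eq:CME} by $\pi_c(x)$ and use $(x-\zeta_k)_{y_k}\pi_c(x-\zeta_k)=c^{-\zeta_k}(x)_{y_k'}\pi_c(x)$. In the second statement the bracket vanishes for all $x$. The polynomials $(x)_z$ are linearly independent, so $D_z(c)=0$ for $|z|\ge2$ and $\dot c_i=D_{e_i}(c)$.
\end{proof}

We next describe the networks for which one time will suffice. Traps and siphons are notions from Petri net theory; see \cite{ADS} for the use of that theory in reaction networks.

\begin{definition}
A network has \emph{pure order} $n\ge2$ if every complex has order $0$, $1$ or $n$. It is \emph{binary} if it has pure order $2$.

Let $U$ be a nonempty set of species. A complex \emph{meets} $U$ if it contains a species of $U$. We call $U$ a \emph{trap} if every reaction whose source meets $U$ has a product that meets $U$. We call $U$ a \emph{weak siphon} if every reaction with product $S_i+S_j$, where $S_i\in U$ and $S_j\notin U$, has a source that meets $U$. A binary network satisfies \emph{condition} (H) if every trap contains a weak siphon.
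\end{definition}

\begin{example}\label{ex:H}
A binary network satisfies (H) in each of the following cases.
\begin{enumerate}[(a)]
\item It is weakly reversible. If $y_k'$ meets a trap, so does every complex on a path from $y_k'$ back to $y_k$. Hence each trap is a weak siphon.
\item It contains $S_i\to\emptyset$ for every $i$. Then there are no traps.
\item No product complex contains two different species. Then every nonempty set is a weak siphon.
\end{enumerate}
The network $S_2\to S_1+S_2\to S_1$ violates (H), because of the trap $\{S_1\}$.\hfill$\triangle$
\end{example}

\section{Motivation and results}\label{sec:results}

\subsection{Motivation from states with many molecules}

This subsection is heuristic and is not used in the proofs. The identity $P_T=\pi_b$ prescribes the probability of states with $N$ molecules for arbitrarily large $N$. In such states the higher order reactions act on time scales of order $1/N$ or shorter. If the DR condition fails along the trajectory through $b$, then a transient on this fast scale starts at time $T$. Followed backward in time, the transient grows, and it soon conflicts with either the positivity of $P_t$ or the tail bound on $\mu$.

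To make this rigorous we continue $P_t$ to complex times, expand it at $T$, and study the terms of highest degree in $x$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Consider a stochastic mass action system with a light-tailed initial distribution, and the following statements.
\begin{enumerate}[(i)]
\item $P_t=\pi_{c(t)}$ for all $t\ge0$, where $c$ solves \eqref{eq:ODE}, satisfies the DR condition, and is positive for $t>0$.
\item $P_t$ is Poisson for a set of times with an accumulation point in $(0,\infty)$.
\item $P_T$ is Poisson for some $T>0$.
\end{enumerate}
For every network, (i) and (ii) are equivalent. If the network has pure order $n\ge3$, or is binary and satisfies {\rm(H)}, then all three statements are equivalent.
\end{theorem}

Together with the sufficiency of the DR condition, proved in \cite{ASY}, this gives a dichotomy.

\begin{corollary}\label{cor}
Let the network have pure order $n\ge3$, or be binary and satisfy {\rm(H)}. If $\mu=\pi_a$ with $a\in\R^d_{>0}$, then $P_t$ is Poisson for every $t>0$ when the trajectory from $a$ satisfies the DR condition, and for no $t>0$ otherwise. If $\mu$ is light-tailed and is not of the form $\pi_a$ with $a\in\R^d_{\ge0}$, then $P_t$ is never Poisson.
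\end{corollary}

\begin{remark}
We do not know whether (iii) implies (i) for binary networks violating (H), or for networks whose higher order complexes have different orders.\hfill$\triangle$
\end{remark}

Both parts of the theorem rest on the following estimate, which holds for networks of any order. It is proved in Appendix \ref{app:A}.

\begin{prop}\label{prop:key}
Let $b\in\R^d_{>0}$ be a DR point, let $\mu$ be light-tailed, and put $h(t,x)=P_t(x)/\pi_b(x)$. For each $T_1>0$ there are $A,K\ge1$ such that every $h(\cdot,x)$ extends analytically to $\{t(1+i\varepsilon):0<t<T_1,\ \varepsilon\in\R,\ A\varepsilon^2<1/2\}$. On this set, with $H=(K/\pi_b)^{1/2}$,
\[
h(t,x)\le H(x),\qquad |h(t(1+i\varepsilon),x)|\le h(t,x)^{1-A\varepsilon^2}H(x)^{A\varepsilon^2}.
\]
\end{prop}

Statement (i) plainly implies (ii) and (iii).

\begin{proof}[Proof that (ii) implies (i)]
All $P_t(x)$ with $t>0$ are positive. Put $c_i(t)=P_t(e_i)/P_t(0)$. The function $P_t(x)/\pi_{c(t)}(x)-1$ vanishes whenever $P_t$ is Poisson, so it and its derivative vanish at the accumulation point $T$. By Lemma \ref{lem:id}, $c(T)$ is a DR point. By Proposition \ref{prop:key} the function is analytic on $(0,\infty)$, and hence is identically zero. Lemma \ref{lem:id} now gives \eqref{eq:ODE} and the DR equations for all $t>0$.

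As $t\downarrow0$, $c(t)$ stays bounded, since otherwise $P_t\to0$ pointwise along a sequence. Thus $\mu(0)>0$, the formula for $c$ extends to $t=0$, and (i) follows by continuity.
\end{proof}

We turn to the implication from (iii) to (i). \emph{For the rest of this section the network has pure order $n$, $\mu$ is light-tailed, and $P_T=\pi_b$ with $T>0$ and $b\in\R^d_{>0}$.} Put
\[
h=P_t/\pi_b,\qquad w_k=\kappa_kb^{y_k},\qquad \ell(x)=\sum_zD_z(b)(x)_z/b^z .
\]
By \eqref{eq:id}, $\partial_th=L_bh+\ell h$. In particular $\partial_th(T,x)=\ell(x)$.

Only reactions with a source of order at most one can increase $|X_t|$. Hence $1+|X_t|$ is dominated by a branching process in which each individual produces $n$ new ones at a constant rate. At time $T$ that process is a sum of $1+|X_0|$ independent copies of a variable with an exponential moment. So $X$ does not explode, and for some $\theta_0>0$,
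\begin{equation}\label{eq:growth}
\EE_x\exp\Big(\theta\sup_{t\le T}|X_t|\Big)\le e^{C\theta(1+|x|)},\qquad0\le\theta\le\theta_0 .
\end{equation}
The same holds for the reversed chain $Y$ with generator $L_b$.

\begin{lemma}\label{lem:point}
The vector $b$ is a DR point. Equivalently, $\ell$ is affine.
\end{lemma}

\begin{proof}
Let $N=|x|$ be large and $R=N^{5/4}$. By \eqref{eq:growth}, $0\le P_T-P_T^R\le Ce^{-\theta_0R}$. Both $P$ and $P^R$ satisfy \eqref{eq:CME} at $x$, so their time derivatives at $(T,x)$ differ by at most $CN^ne^{-\theta_0R}$.

The jump rates of the killed chain are at most $\Lambda=CR^n$. By uniformization, $P^R_t(x)=\EE\,a_J$, where $J$ is Poisson with mean $\Lambda t$ and the numbers $a_j\in[0,1]$ do not depend on $t$. At $t=T$ this gives $T\partial_tP^R_T(x)=\EE[a_J(J-\Lambda T)]$. Split the expectation at $|J-\Lambda T|=R^{(n+1)/2}$. The Cauchy--Schwarz and Bernstein inequalities yield
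\[
T|\partial_tP^R_T(x)|\le R^{(n+1)/2}P_T(x)+Ce^{-R/C}.
\]
Since $P_T(x)\ge e^{-CN\log N}$, we obtain $|\ell(x)|\le CN^{5(n+1)/8}=o(N^n)$. The part of $\ell$ of degree $n$ therefore vanishes.
\end{proof}

It remains to show that the whole trajectory through $b$ consists of DR points, and this is the main difficulty. Let $c(s)$ be the solution of \eqref{eq:ODE} with $c(0)=b$, which is analytic near $s=0$. Put
\[
g(s,x)=\frac{P_{T+s}(x)}{\pi_{c(s)}(x)}=1+\sum_{m\ge1}g_m(x)s^m,\qquad \cL=(|x|+2)\log(|x|+2).
\]
By \eqref{eq:ODE} and \eqref{eq:id},
\begin{equation}\label{eq:g}
\partial_sg=L_{c(s)}g+W_sg,\qquad
W_s(x)=\sum_{|z|=n}D_z(c(s))\Big[\frac{(x)_z}{c(s)^z}-1-\sum_iz_i\Big(\frac{x_i}{c_i(s)}-1\Big)\Big],
\end{equation}
because the bracket vanishes for $|z|\le1$. Lemma \ref{lem:point} gives $W_0=0$, so $g_1=0$.

\begin{lemma}\label{lem:bounds}
There are $s_0,C>0$ such that, for all $x$ and all $s,\tau\in[-s_0,s_0]$, the function $g(\cdot,x)$ is analytic at $s+i\tau$ and
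\begin{align}
|g(s+i\tau,x)|&\le C^{1+|x|}\sqrt{x!},\label{eq:a}\\
|g(s+i\tau,x)|&\le g(s,x)\,e^{C\cL\tau^2},\label{eq:b}\\
\partial_s^2\log g(s,x)&\ge-C\cL .\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:key} with $T_1=2T$, and let $\psi(s)=\log(H(x)/h(T+s,x))\ge0$. For small $s_0$,
\[
\log|h(T+s+i\tau,x)|\le\log h(T+s,x)+C\tau^2\psi(s).
\]
The left side is harmonic near the real axis, and equality holds at $\tau=0$. Hence $\psi''\le2C\psi$. Also $\psi(0)\le C\cL$ and $|\psi'(0)|=|\ell(x)|\le C\cL$. Taylor's formula gives $\max\psi\le C\cL+Cs_0^2\max\psi$ on $[-s_0,s_0]$. So $\psi\le C\cL$ once $s_0$ is small, independently of $x$. This proves the three bounds with $h(T+\cdot,x)$ in place of $g$.

They pass to $g$ because
\begin{equation}\label{eq:frame}
\log\frac{h(T+s,x)}{g(s,x)}=\sum_i\Big(x_i\log\frac{c_i(s)}{b_i}-c_i(s)+b_i\Big)=s\ell(x)+O\big((1+|x|)|s|^2\big)
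\end{equation}
is analytic, is real for real $s$, and has second derivative $O(1+|x|)$.
\end{proof}

The fast motion of the reversed chain is described by the vector field
\[
V(\xi)=\sum_{k:|y_k'|=n}w_k(\xi/b)^{y_k'}(y_k-y_k'),
\]
where $\xi/b$ is taken componentwise. Let $\Phi_\sigma$ be its local flow on $\CC^d$. The flow preserves $\R^d_{\ge0}$ forward in time and does not increase $|\xi|$ there, so on the orthant it exists for all $\sigma\ge0$.

Call $\xi\in\R^d_{\ge0}$ \emph{balanced} if the function $\chi(z)=(\xi/b)^z1_{\{|z|=n\}}$ satisfies $\chi(y_k)=\chi(y_k')$ for every $k$. Call $\xi^*\in\R^d_{\ge0}$ a \emph{stable equilibrium} if $V(\xi^*)=0$ and no eigenvalue of the Jacobian $DV(\xi^*)$ has positive real part. The next lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:balanced}
Every nonempty compact forward invariant subset of $\R^d_{\ge0}$ contains a balanced point.
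\end{lemma}

Suppose now that the functions $D_z(c(s))$, $|z|=n$, are not all identically zero. Let $\nu\ge1$ be their least order of vanishing at $s=0$, and put
\begin{equation}\label{eq:Q}
Q(\xi)=\lim_{s\to0}s^{-\nu}\sum_{|z|=n}D_z(c(s))(\xi/b)^z,\qquad
I(\sigma,\xi)=\int_0^\sigma(\sigma-r)^\nu Q(\Phi_r\xi)\,dr .
\end{equation}
The polynomial $Q$ is nonzero. Fix $\xi^0\in\R^d_{>0}$ with $Q(\xi^0)\ne0$. We call $(n,\nu)=(2,1)$ the \emph{exceptional case}.

\begin{lemma}\label{lem:F}
We have $g_m=0$ for $1\le m\le\nu$. For $m>\nu$, $g_m$ is a polynomial of degree at most $d_m=n+(n-1)(m-\nu-1)$. Let $f_m$ be its homogeneous part of degree $d_m$, let $f_m=0$ for $1\le m\le\nu$, and put $F(\sigma,\xi)=1+\sum_{m\ge1}f_m(\xi)\sigma^m$.
\begin{enumerate}[(a)]
\item Near $\sigma=0$, $F=e^I$ in the exceptional case and $F=1+I$ otherwise.
\item Outside the exceptional case, $F(\cdot,\xi^0)$ is not a polynomial.
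\item If $n=2$, then $|f_m|^{1/m}\to0$ uniformly on bounded subsets of $\CC^d$, so $F$ is entire.
\item In the exceptional case, $F(\sigma,\xi)\ge1$ for $\sigma\in\R$ and $\xi\in\R^d_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $L_{c(s)}=\sum_js^jL^{(j)}$ and $W_s=\sum_{j\ge\nu}s^jW^{(j)}$. Each $L^{(j)}$ kills constants and raises degrees by at most $n-1$. Each $W^{(j)}$ has degree at most $n$. With $g_0=1$, equation \eqref{eq:g} gives
\[
(m+1)g_{m+1}=\sum_{j=0}^m\big(L^{(j)}+W^{(j)}\big)g_{m-j},
\]
where $W^{(j)}=0$ for $j<\nu$. The claims about $g_m$ follow by induction. The only terms that can reach degree $d_{m+1}$ are $L^{(0)}g_m$, the term $W^{(\nu)}g_0$ when $m=\nu$, and, in the exceptional case, $W^{(1)}g_{m-1}$. Thus, as formal series,
\[
\partial_\sigma F=V\cdot\nabla_\xi F+\begin{cases}\sigma QF&\text{in the exceptional case,}\\ \sigma^\nu Q&\text{otherwise.}\end{cases}
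\]
This equation and $F(0,\xi)=1$ determine $F$. Integration by parts shows that $\partial_\sigma I=V\cdot\nabla_\xi I+\sigma^\nu Q$, which proves (a).

(b) If $F(\cdot,\xi^0)$ were a polynomial, so would be $Q(\Phi_\sigma\xi^0)=\partial_\sigma^{\nu+1}I(\sigma,\xi^0)/\nu!$. Being bounded for $\sigma\ge0$, it would equal the nonzero constant $Q(\xi^0)$. By Lemma \ref{lem:balanced}, the closure of the forward orbit contains a balanced point. At that point, for every $c$,
\[
\sum_zD_z(c)\chi(z)=\sum_k\kappa_kc^{y_k}\big(\chi(y_k')-\chi(y_k)\big)=0 .
\]
So $Q$ vanishes there, a contradiction.

(c) Write $g_m(x)=\sum_{|\alpha|\le m+1-\nu}g_{m,\alpha}(x)_\alpha$. Then $\alpha!\,g_{m,\alpha}$ is the forward difference of $g_m$ of order $\alpha$ at $0$. By \eqref{eq:a} and Cauchy's estimate,
\begin{equation}\label{eq:coef}
|g_{m,\alpha}|\le s_0^{-m}C^{1+|\alpha|}/\sqrt{\alpha!}.
\end{equation}
Since $f_m(\xi)=\sum_{|\alpha|=m+1-\nu}g_{m,\alpha}\xi^\alpha$, (c) follows.

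(d) Here $|\alpha|\le m$. For large $N$, \eqref{eq:coef} bounds $|g_{m,\alpha}(\lfloor N\xi\rfloor)_\alpha(\sigma/N)^m|$ by the summable quantity $C^{1+|\alpha|}2^{|\alpha|-m}/\sqrt{\alpha!}$, with $C$ depending on $\sigma$ and $\xi$. Hence $g(\sigma/N,\lfloor N\xi\rfloor)\to F(\sigma,\xi)$. On the other hand, \eqref{eq:c} and $g_1=0$ give $g(s,x)\ge e^{-C\cL s^2}$, and $\cL s^2\to0$ along this sequence.
\end{proof}

For binary networks we need two more lemmas, also proved in Appendix \ref{app:B}. Let $\cA=\xi^0+\operatorname{span}_\CC\{\zeta_k\}$ and $\cA_+=\cA\cap\R^d_{\ge0}$. The first lemma is the only place where (H) is used.

\begin{lemma}\label{lem:vanish}
Let $n=2$ and assume {\rm(H)}. There is $\delta>0$ such that, for every stable equilibrium $\xi^*\in\cA_+$ and all large $m$, the restriction of $f_m$ to $\cA$ vanishes at $\xi^*$ to order at least $\delta m$.
\end{lemma}

\begin{lemma}\label{lem:chain}
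Let $n=2$. Let $u$ be plurisubharmonic on $\cA$ and constant along the real-time orbits of $\Phi$ in $\cA$. For each $\xi^1\in\cA_+$ with $u(\xi^1)>-\infty$ there is a stable equilibrium $\xi^*\in\cA_+$ with $u(\xi^*)\ge u(\xi^1)$.
\end{lemma}

We also use three standard facts about plurisubharmonic (psh) functions on $\CC^q$; see \cite{Hor,LG}. We count the constant $-\infty$ as psh, and write $u^*$ for the upper semicontinuous regularization of $u$.
\begin{itemize}
\item[(P1)] If psh functions $u_R$, indexed by integer or real $R\ge1$, are locally uniformly bounded above, then $(\limsup_{R\to\infty}u_R)^*$ is psh.
\item[(P2)] If such a sequence tends to $-\infty$ pointwise, then it does so uniformly on compact sets (Hartogs' lemma).
\item[(P3)] A psh function equal to $-\infty$ on a nonempty open subset of $\R^q$ is identically $-\infty$.
\end{itemize}

\begin{proof}[Proof that (iii) implies (i)]
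If all $D_z(c(s))$ with $|z|=n$ vanish identically, then $W_s=0$ and every $g_m$ with $m\ge1$ is zero. Then $P_t$ is Poisson for $t$ near $T$, so (ii) holds, and hence (i). We therefore assume that $\nu$ and $Q$ exist as in \eqref{eq:Q}, and derive a contradiction.

\medskip
\noindent\emph{Case 1: $n\ge3$.} By \eqref{eq:c} and \eqref{eq:a}, the function $\log g(s,x)+C\cL s^2$ is convex, vanishes at $0$, and is at most $C\cL$ at $\pm s_0$. So $\log g(s,x)\le C\cL|s|$ for real $s$. By \eqref{eq:b}, $|g|\le C$ on the complex disc $|s|\le s_0/\cL$. Thus $|g_m(x)|\le C(\cL/s_0)^m$, and $\deg g_m\le m$. But $d_m>m$ for large $m$, so $f_m=0$ for large $m$. This contradicts Lemma \ref{lem:F}(b).

\medskip
Now let $n=2$. Fix a closed Euclidean ball in $\cA$, and let $a_m$ be the maximum of $|f_m|$ on it. By Lemma \ref{lem:F}(c), $a_m^{1/m}\to0$. Since $\deg f_m\le m$, dilating the ball by a factor $\rho\ge1$ multiplies the maximum by at most $\rho^m$. So $|f_m|\le C^ma_m$ on each bounded subset of $\cA$. If $\xi^*\in\cA_+$ is a stable equilibrium, Lemma \ref{lem:vanish} and the Schwarz lemma on lines through $\xi^*$ give, for large $m$,
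\begin{equation}\label{eq:schwarz}
|f_m(\xi)|\le\big(C|\xi-\xi^*|^\delta\big)^ma_m,\qquad \xi\in\cA,\ |\xi-\xi^*|\le1 .
\end{equation}
For small real $r$, Lemma \ref{lem:F}(a) and analytic continuation in $\sigma$ give
\begin{equation}\label{eq:cov}
F(\sigma,\Phi_r\xi)=\begin{cases}F(\sigma+r,\xi)\exp\big(-I(r,\xi)-\sigma\,\partial_\sigma I(r,\xi)\big),&\nu=1,\\
F(\sigma+r,\xi)+\text{a polynomial in }\sigma,&\nu\ge2.\end{cases}
\end{equation}

\medskip
\noindent\emph{Case 2: $n=2$, $\nu=1$ and $ma_m^{1/m}$ is bounded.} Then $|F(\sigma,\xi)|\le e^{C|\sigma|}$ locally uniformly in $\xi\in\cA$. Put
\[
u_\pm(\xi)=\limsup_{R\to\infty}R^{-1}\log|F(\pm R,\xi)|,\qquad u=u_+^*+u_-^* .
\]
By (P1), $u$ is psh. By \eqref{eq:cov}, $u_\pm(\Phi_r\xi)=u_\pm(\xi)\mp\operatorname{Re}\partial_\sigma I(r,\xi)$. As $\Phi_r$ is a local homeomorphism, the same holds for $u_\pm^*$, and $u$ is constant along orbits.

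Since $F=1+\sigma^2Q/2+O(\sigma^3)$, Lemma \ref{lem:F}(d) shows that $Q\ge0$ on the orthant. Hence $u_+(\xi^0)\ge\int_0^1Q(\Phi_r\xi^0)\,dr>0$. It also shows that $u_-(\xi^0)\ge0$. By Lemma \ref{lem:chain}, $u(\xi^*)>0$ at some stable equilibrium $\xi^*\in\cA_+$. But \eqref{eq:schwarz} and $a_m\le(C/m)^m$ give $u_\pm(\xi)\le C|\xi-\xi^*|^\delta$ near $\xi^*$. So $u(\xi^*)\le0$, a contradiction.

\medskip
\noindent\emph{Case 3: $n=2$, and either $\nu\ge2$ or $ma_m^{1/m}$ is unbounded.} Infinitely many $a_m$ are positive; for $\nu\ge2$ this is Lemma \ref{lem:F}(b). Define
\[
\beta_m=\sup_{j\ge m}a_j^{1/j}\quad\text{if }\nu\ge2,\qquad
\beta_m=\sup_{j\ge1}a_j^{1/j}\min(1,j/m)\quad\text{if }\nu=1 .
\]
The sequence $\beta_m$ is positive and nonincreasing, tends to $0$, and satisfies $\beta_m\ge a_m^{1/m}$. If $\nu=1$, then $m\beta_m$ is nondecreasing and tends to $\infty$. Each supremum is attained at some $j=j(m)$, and $j(m)\to\infty$. The monotonicity properties give $\beta_j=a_j^{1/j}$ for these $j$. Put
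\[
u(\xi)=\limsup_{m\to\infty}\Big(\frac1m\log|f_m(\xi)|-\log\beta_m\Big).
\]
By (P1) and (P2), $u^*$ is psh and is not identically $-\infty$. By (P3), it is finite at some point of $\cA_+$. By \eqref{eq:schwarz}, it equals $-\infty$ at every stable equilibrium in $\cA_+$. This contradicts Lemma \ref{lem:chain}, provided that $u$, and hence $u^*$, is constant along orbits.

To check this, it suffices to prove $u(\Phi_r\xi)\le u(\xi)$ for small $r$ of either sign. Let $\gamma>e^{u(\xi)}$, so that $|f_j(\xi)|\le C(\gamma\beta_j)^j$ for all $j$. For large $m$, the coefficient of $\sigma^m$ in $F(\sigma+r,\xi)$ has modulus at most
\[
C\sum_{l\ge0}\binom{m+l}{l}|r|^l(\gamma\beta_m)^{m+l}=\frac{C(\gamma\beta_m)^m}{(1-|r|\gamma\beta_m)^{m+1}}=\big((\gamma+o(1))\beta_m\big)^m .
\]
By \eqref{eq:cov}, this settles $\nu\ge2$.

For $\nu=1$ we must also multiply by a constant and by a factor $e^{\lambda\sigma}$. Let $\sum_j\varphi_j\sigma^j$ satisfy $|\varphi_j|\le C(\gamma\beta_j)^j$ for $j\ge1$. For $1\le j\le m$ we have $\beta_j\le m\beta_m/j$, so Stirling's formula gives $|\varphi_j|\le C\sqrt m\,(\gamma m\beta_m/e)^j/j!$. This bound also holds for $j=0$. The $m$th coefficient of $e^{\lambda\sigma}\sum_j\varphi_j\sigma^j$ therefore has modulus at most
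\[
C\sqrt m\,\frac{(\gamma m\beta_m/e+|\lambda|)^m}{m!}\le C\sqrt m\,\Big(\gamma\beta_m+\frac{e|\lambda|}{m}\Big)^m=\big((\gamma+o(1))\beta_m\big)^m ,
\]
because $m\beta_m\to\infty$. This completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples sharpen conclusions of \cite{ASY}. The last two show that neither the tail assumption nor the form of the kinetics can simply be dropped.

\begin{example}
Consider the decaying-dimerization network
\[
S_1\underset{\kappa_2}{\overset{\kappa_1}{\rightleftharpoons}}2S_2,\qquad S_1\xrightarrow{\kappa_3}S_3,\qquad S_2\xrightarrow{\kappa_4}\emptyset,
\]
with $\mu=\pi_a$ and $a\in\R^3_{>0}$. It satisfies (H) by Example \ref{ex:H}(c). By \cite[Example 4.2]{ASY}, the DR condition holds exactly when $\kappa_3=2\kappa_4$ and $\kappa_1a_1=\kappa_2a_2^2$. If either equation fails, Corollary \ref{cor} shows that $P_t$ is not Poisson for any $t>0$.\hfill$\triangle$
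\end{example}

\begin{example}
The network $S_1\rightleftharpoons2S_2$, $\emptyset\rightleftharpoons S_1$, $\emptyset\rightleftharpoons S_2$ is binary and weakly reversible. Its DR points form a parabola, so Lemma \ref{lem:point} alone does not exclude Poisson times. However, every positive solution satisfying the DR condition is constant \cite[Example 2.3]{ASY}. By Theorem \ref{thm:main}, a solution with light-tailed initial distribution that is Poisson at one positive time is stationary.\hfill$\triangle$
\end{example}

\begin{example}
Take the weakly reversible binary network $S_2\rightleftharpoons S_1+S_2$ with both rate constants equal to $1$. Let the conserved count of $S_2$ be Poisson with mean $1$. Given that it equals $j$, let the initial count of $S_1$ be Poisson with mean $1+e^{jT}$. At time $t$ the count of $S_1$ is conditionally Poisson with mean $1+e^{j(T-t)}$. Thus $P_T=\pi_{(2,1)}$, while the two counts are dependent at every other time. So Theorem \ref{thm:main} fails without a condition on the tails of $\mu$.\hfill$\triangle$
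\end{example}

\begin{example}
Let $G$ be the rate matrix of the chain on $\Z_{\ge0}$ that jumps between $0$ and $1$ at unit rate and makes no other jumps. These rates are not of mass action form. For small $T>0$, $\mu=\pi_2e^{-TG}$ is a light-tailed probability distribution. The chain started from $\mu$ has a Poisson distribution at time $T$ and at no other time.\hfill$\triangle$
\end{example}

\appendix

\section{Proof of Proposition \ref{prop:key}}\label{app:A}

The proof draws on two known ideas. Cycles of bounded length yield a sector condition for a nonreversible generator (see \cite{KLO}), and a time-dependent exponent produces an entropy term, as in Gross \cite{Gross}. The resulting control of time derivatives of $\log P_t$ is in the spirit of Li and Yau \cite{LY}.

Write $\pi=\pi_b$, and define $w_k$ and $\ell$ as in Section \ref{sec:results}. Then $\ell$ is affine and $\partial_th=Gh$, where $G=L_b+\ell$. Since $\pi(x)(x)_yb^{-y}=\pi(x-y)$, every finitely supported $\varphi$ and every $f$ satisfy
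\begin{equation}\label{eq:form}
\sum_x\pi\varphi\,Gf=\sum_x\pi(x)\sum_kw_k\big(\varphi(x+y_k')-\varphi(x+y_k)\big)f(x+y_k).
\end{equation}

\medskip
\noindent\emph{Step 1: a functional on a finite set.} Let $G_R$ be the restriction of the matrix $G$ to $B=\{|x|\le R\}$. For $0<\rho\le1$ let $\tilde h(t)=e^{tG_R}(h(0,\cdot)+\rho)$. This function is entire in $t$, and is positive on $B$ for $t\ge0$. The constant $A$ will depend only on $q=|\cC|$. Fix $\varepsilon\in\R$ and $\alpha>0$ with $A\varepsilon^2\le\alpha\le1/2$. For $0\le t\le T_1$ put
\[
r=3-t/T_1,\quad p=r/\alpha,\quad u=\tilde h(t),\quad v=\tilde h(t(1+i\varepsilon)),
\]
\[
\Psi=|v|^pu^{r-p},\qquad\varphi=\Psi/v,\qquad\psi=\Psi/u .
\]
These five functions of $x$ are set to zero off $B$, and $\varphi=0$ where $v=0$. Note that $p\ge2r$ and $p\varepsilon^2\le3/A$. By \eqref{eq:form},
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\sum_x\pi\Psi=\sum_x\pi(x)\sum_kw_kE_k(x)-\frac1{rT_1}\sum_x\pi\Psi\log\Psi,
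\end{equation}
where
\[
E_k(x)=p\operatorname{Re}\big[(1+i\varepsilon)(\varphi'-\varphi)v\big]-(p-r)(\psi'-\psi)u .
\]
Here unprimed functions are evaluated at $x+y_k$ and primed ones at $x+y_k'$.

Choose an argument of $v$ at each state, arbitrarily where $v=0$. Write $\varphi'v=Me^{i\vartheta}$ with $M\ge0$ and $\vartheta=\arg v-\arg v'$. Then
\[
E_k=(r-1)(\Psi'-\Psi)-\Delta+\Theta,
\]
\[
\Delta=\Psi+(r-1)\Psi'+(p-r)\psi'u-pM,\qquad\Theta=pM(\cos\vartheta-1-\varepsilon\sin\vartheta).
\]
From the definitions, $M^p=\Psi\,(\Psi')^{r-1}(\psi'u)^{p-r}$. So $M$ is the geometric mean of $(t_1,t_2,t_3)=(\Psi,\Psi',\psi'u)$ with weights $(p_1,p_2,p_3)=(1,r-1,p-r)$, which sum to $p$. We apply the arithmetic--geometric mean inequality to the square roots, as in \cite{Aldaz}, to get $\sum_jp_j\sqrt{t_j}\ge p\sqrt M$. Therefore
\begin{equation}\label{eq:diss}
\Delta\ge\sum_jp_j\big(\sqrt{t_j}-\sqrt M\big)^2\ge\big(\sqrt\Psi-\sqrt M\big)^2+\big(\sqrt{\Psi'}-\sqrt M\big)^2 .
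\end{equation}

\medskip
\noindent\emph{Step 2: cycles and paths.} The flow $(w_k)$ on the reaction graph is a positive combination of simple directed cycles and of simple directed paths that start at complexes with $D_z(b)<0$. Since $b$ is a DR point, these starting complexes have order at most one. Fix $x$ and one such cycle or path, starting at $z_0$. It has at most $q$ edges. Let $S$ be the sum of $\Delta$ over them. By \eqref{eq:diss} and Cauchy--Schwarz, each edge satisfies
\begin{equation}\label{eq:link}
\big(\sqrt M-\sqrt{\Psi(x+z_0)}\big)^2\le2qS .
\end{equation}

On a path we use $\Theta\le p\varepsilon^2M/2$ and $M\le2\Psi(x+z_0)+4qS$. For large $A$ they give $\sum\Theta\le\Psi(x+z_0)+S$.

On a cycle, let $M_0$ be the least value of $M$. Since $1-\cos\vartheta\ge\frac12\sin^2\vartheta$,
\[
\frac\Theta p\le\Big[-\frac M4\sin^2\vartheta-\varepsilon(M-M_0)\sin\vartheta\Big]+M_0\Big[\frac{\cos\vartheta-1}2-\varepsilon\sin\vartheta\Big].
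\]
The first bracket is zero if $M=0$. Otherwise, by \eqref{eq:link}, it is at most
\[
\varepsilon^2(M-M_0)^2/M\le4\varepsilon^2\big(\sqrt M-\sqrt{M_0}\big)^2\le32q\varepsilon^2S .
\]
The angles sum to zero around the cycle. Expanding $\prod\big(1+(e^{i\vartheta}-1)\big)=1$ gives $|\sum\sin\vartheta|\le C_q\sum(1-\cos\vartheta)$. As $\varepsilon^2\le1/(2A)$, the second brackets have nonpositive sum for large $A$. Hence $\sum\Theta\le96q^2S/A\le S$ for large $A$.

\medskip
\noindent\emph{Step 3: conclusion.} By \eqref{eq:form} with $f=1$, the terms $(r-1)(\Psi'-\Psi)$ contribute $(r-1)\sum\pi\ell\Psi$ to \eqref{eq:deriv}. By Step 2, the terms $\Theta-\Delta$ contribute at most a fixed positive combination of the sums
\[
\sum_x\pi(x)\Psi(x+z_0)=\sum_x\pi(x)(x)_{z_0}b^{-z_0}\Psi(x),\qquad|z_0|\le1 .
\]
Using $a\Psi-\Psi\log\Psi\le e^a$, we find
\[
\frac d{dt}\sum_x\pi\Psi\le\frac1{rT_1}\sum_x\pi\big[C(1+|x|)\Psi-\Psi\log\Psi\big]\le\frac1{T_1}\sum_x\pi(x)e^{C(1+|x|)}<\infty .
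\]
At $t=0$ we have $\Psi\le(h(0,x)+1)^3\le C^{1+|x|}$, because $\mu$ is light-tailed. So $\sum\pi\Psi\le K$ on $[0,T_1]$, with $K\ge1$ independent of $R,\rho,\varepsilon,\alpha$. Since $r\ge2$, this gives $\Psi^{1/r}\le H$, that is, $|v|\le u^{1-\alpha}H^\alpha$.

Taking $\varepsilon=0$ gives $u\le H$. For $\varepsilon\ne0$ take $\alpha=A\varepsilon^2$. Finally let $\rho\downarrow0$ and then $R\to\infty$. The functions $\tilde h(\cdot,x)$ are bounded by $H(x)$ on the stated domain and converge to $h(\cdot,x)$ at its real points. Vitali's theorem finishes the proof.\qed

\section{Proofs of Lemmas \ref{lem:balanced}, \ref{lem:vanish} and \ref{lem:chain}}\label{app:B}

We use the function $\cE(\xi)=\sum_i\xi_i(\log(\xi_i/b_i)-1)$ of Horn and Jackson \cite{HJ}, which is continuous on $\R^d_{\ge0}$. If $\xi$ is balanced, then for any function $\phi$ on complexes,
\begin{equation}\label{eq:circ}
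\sum_kw_k\chi(y_k')\big(\phi(y_k)-\phi(y_k')\big)=-\sum_zD_z(b)\chi(z)\phi(z)=0 .
\end{equation}
Taking $\phi(z)=z$ shows that balanced points are equilibria of $V$.

\begin{lemma}\label{lem:lyap}
Let $\xi\in\R^d_{\ge0}$, and suppose that $|\Phi_\sigma\xi|$ is constant on $[0,\sigma_1]$, where $\sigma_1>0$. Then $\cE(\Phi_\sigma\xi)$ is nonincreasing there. If it is constant, then $\xi$ is balanced.
\end{lemma}

\begin{proof}
Each coordinate is analytic in $\sigma$ and satisfies $\dot\xi_i\ge-C\xi_i$. So the support $Z$ of $\Phi_\sigma\xi$ is the same for all $\sigma>0$. Let $\cC_Z$ be the set of complexes of order $n$ supported in $Z$.

Suppose $y_k'\in\cC_Z$. Then $y_k$ is supported in $Z$, since otherwise a coordinate outside $Z$ would increase. Also $|y_k|=n$, since otherwise $|\Phi_\sigma\xi|$ would decrease. So no reaction enters $\cC_Z$ from outside. As $\sum_{z\in\cC_Z}D_z(b)=0$, none leaves it either. With $\chi$ evaluated at $\Phi_\sigma\xi$, we get
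\[
\frac{d\cE}{d\sigma}=\sum_{k:y_k'\in\cC_Z}w_k\chi(y_k')\log\frac{\chi(y_k)}{\chi(y_k')}\le\sum_{k:y_k'\in\cC_Z}w_k\big(\chi(y_k)-\chi(y_k')\big)=-\sum_{z\in\cC_Z}D_z(b)\chi(z)=0 .
\]
Equality forces $\chi(y_k)=\chi(y_k')$ for these $k$, and both values are zero for all other $k$. Then $\Phi_\sigma\xi$ is balanced, so it is an equilibrium and equals $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:balanced}]
Among the points of the set that minimize $|\xi|$, choose one that minimizes $\cE$. Along its forward orbit $|\xi|$ is constant. By Lemma \ref{lem:lyap} and minimality, $\cE$ is constant too, and the point is balanced.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vanish}]
Put $\gamma=1/(100d)$ and $\tau=N^{\gamma-1}$, where $N\to\infty$. Fix $m>\nu$ and $l\ge0$, and let $K=2ld\,3^d$. Constants may depend on $m$, $l$ and $\xi^*$, but not on $N$. Set $\hat h(s,x)=e^{-s\ell(N\xi^*)}h(T+s,x)$. For $t\ge0$ and $s\ge-T$,
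\begin{equation}\label{eq:FK}
\hat h(s+t,x)=\EE_x\big[\Xi_t\,\hat h(s,Y_t)\big],\qquad\Xi_t=\exp\int_0^t\big(\ell(Y_r)-\ell(N\xi^*)\big)dr .
\end{equation}
This follows from the Feynman--Kac formula for the restrictions of $L_b+\ell$ to finite sets, by monotone convergence. Since $\ell$ is affine, $\Xi_t=1+o(1)$ for $t\le\tau$ on paths that stay within $N^{0.77}$ of $N\xi^*$.

\medskip
\noindent\emph{Step 1: the reversed chain stays near $N\xi^*$.} We claim that for $a\in\{1/3,1/4\}$ and $|x-N\xi^*|\le2N^{1-a}$,
\begin{equation}\label{eq:LLN}
\PP_x\Big(\sup_{r\le\tau}|Y_r-N\xi^*|>N^{1-a+1/50}\Big)\le e^{-N^{1/4}} .
\end{equation}
Let $J=DV(\xi^*)$ and $\eta(\sigma)=Y_{\sigma/N}/N-\xi^*$ for $\sigma\le N^\gamma$. Up to the exit time in \eqref{eq:LLN},
\[
\eta(\sigma)=\eta(0)+\int_0^\sigma\big(J\eta(r)+O(N^{-2a+1/25})\big)dr+\mathcal M(\sigma).
\]
The stopped martingale $\mathcal M$ has jumps $O(1/N)$ and predictable quadratic variation $O(N^{\gamma-1})$. By the exponential martingale inequality, $\sup|\mathcal M|\le N^{-1/3}$ outside an event of probability at most $C\exp(-N^{1/3-\gamma}/C)$. Stability gives $\|e^{\sigma J}\|\le C(1+\sigma)^{d-1}$. Off that event, variation of constants gives $|\eta|\le CN^{d\gamma-a}=CN^{1/100-a}$ up to and including the exit time. So no exit occurs, and \eqref{eq:LLN} follows.

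Combining \eqref{eq:LLN} for $a=1/4$ with \eqref{eq:FK}, Cauchy--Schwarz and \eqref{eq:growth} for $Y$, we get
\begin{equation}\label{eq:forward}
\hat h(\tau,x)=\EE_x\Xi_\tau\le2+e^{-N^{1/4}/2+CN^\gamma}\le3\qquad\text{if }|x-N\xi^*|\le2N^{3/4}.
\end{equation}

\medskip
\noindent\emph{Step 2: a good state before time $T$.} Start $Y$ from $\lfloor N\xi^*\rfloor+(K,\dots,K)$. Let $U$ be a weak siphon. A reversed reaction can lower $\sum_{S_i\in U}Y_i$ only if all species of its source $y_k'$ lie in $U$. To fall below $K$, this count must decrease from a value at most $K+1$, and such jumps have total rate at most $C(K+1)^2$. So the count falls below $K$ by time $\tau$ with probability $O(\tau)$.

By (H) and \eqref{eq:LLN} with $a=1/3$, with probability tending to one $Y$ stays within $N^{3/4}$ of $N\xi^*$ up to time $\tau$ and keeps at least $K$ molecules in every trap. Now $1=\EE[\Xi_\tau\hat h(-\tau,Y_\tau)]$ and $\hat h\ge0$. Hence there is a state $x^1$, with at least $K$ molecules in every trap, such that
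\[
|x^1-N\xi^*|\le N^{3/4},\qquad\hat h(-\tau,x^1)\le4 .
\]

\medskip
\noindent\emph{Step 3: moving away from the boundary.} Call a species available if $x^1$ contains at least $2l\,3^d$ copies of it. Every trap contains an available species. So the unavailable species, if there are any, do not form a trap. Some reaction therefore has an unavailable species in its source and only available species in its product. Fire its reverse $2l\,3^{d-1}$ times, and declare that species available. Each firing consumes at most two molecules, so every available species now has at least $2l\,3^{d-1}$ copies.

Repeat this with $2l\,3^{d-2}$ firings, and so on. After at most $d$ rounds and $l(3^d-1)$ jumps we reach a state $x^2$ whose coordinates are all at least $2l$. Given any reactions $k_1,\dots,k_l$, each of the states
\[
x^\omega=x^2-\sum_{i\in\omega}\zeta_{k_i},\qquad\omega\subset\{1,\dots,l\},
\]
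can thus be reached from $x^1$ in at most $l3^d$ jumps of $Y$.

\medskip
\noindent\emph{Step 4: bounds on a disc.} Along such a path the rates used are bounded below, and the total rate is at most $CN^2$. So $Y$ follows exactly that path during a time $N^{-2}$ with probability at least $N^{-2l3^d}/C$. By \eqref{eq:FK},
\[
\hat h(-\tau-N^{-2},x^\omega)\le CN^{2l3^d}.
\]
By \eqref{eq:frame}, $g(s,x^\omega)=(1+o(1))\hat h(s,x^\omega)$ for $|s|\le2\tau$. With \eqref{eq:forward}, this gives $g(s,x^\omega)\le CN^{2l3^d}$ at $s=-\tau-N^{-2}$ and at $s=\tau$. Since $\cL\tau^2\to0$, \eqref{eq:c} extends the bound to the interval between these points, and \eqref{eq:b} extends it to the complex disc $|s|\le\tau$. Cauchy's estimate gives
\[
|g_m(x^\omega)|\le CN^{2l3^d+(1-\gamma)m}.
\]
On the other hand $x^2/N\to\xi^*$, so for $l\le m+1-\nu$,
\[
\sum_\omega(-1)^{|\omega|}g_m(x^\omega)=N^{m+1-\nu-l}\big(\partial_{\zeta_{k_1}}\cdots\partial_{\zeta_{k_l}}f_m(\xi^*)+o(1)\big).
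\]
The derivative must therefore vanish whenever $(2\cdot3^d+1)l<\gamma m+1-\nu$. The vectors $\zeta_k$ span the directions of $\cA$, so the lemma holds with $\delta=\gamma/(2\cdot3^d+2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
The set $\Omega=\{\xi\in\cA_+:|\xi|\le|\xi^1|,\ u(\xi)\ge u(\xi^1)\}$ is nonempty, compact and forward invariant. Choose $\xi^*\in\Omega$ to minimize first $|\xi|$ and then $\cE$. As in the proof of Lemma \ref{lem:balanced}, $\xi^*$ is balanced. Let $Z$ be its support and $J=DV(\xi^*)$. Suppose, for a contradiction, that the largest real part $\lambda$ of an eigenvalue of $J$ is positive.

\medskip
\noindent\emph{Step 1: an eigenvector pointing into the orthant.} Since $\xi^*$ is balanced, $J$ preserves the subspace $\R^Z$ of vectors supported in $Z$. For $\eta\in\R^Z$ put $\theta_i=\eta_i/\xi_i^*$ on $Z$ and $\theta_i=0$ elsewhere. By \eqref{eq:circ},
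\[
\theta\cdot J\eta=\sum_kw_k\chi(y_k')(\theta\cdot y_k')(\theta\cdot y_k-\theta\cdot y_k')\le\frac12\sum_kw_k\chi(y_k')\big((\theta\cdot y_k)^2-(\theta\cdot y_k')^2\big)=0 .
\]
So the eigenvalues of $J$ on $\R^Z$ have nonpositive real part.

The diagonal block of $J$ on the remaining coordinates has nonnegative off-diagonal entries, because $V_i\ge0$ on the face $\xi_i=0$ of the orthant. By the Perron--Frobenius theorem, that block has a nonnegative eigenvector with eigenvalue $\lambda$. Since $\lambda-J$ is invertible on $\R^Z$, this vector extends to a real eigenvector $v_1$ of $J$. Then $\xi^*+\epsilon v_1\in\R^d_{\ge0}$ for small $\epsilon>0$.

\medskip
\noindent\emph{Step 2: an analytic unstable curve.} We use Poincar\'e's classical parametrization. Let $V(\cdot,\cdot)$ be the symmetric bilinear map associated with the quadratic map $V$, and define
\[
(m\lambda-J)v_m=\sum_{j=1}^{m-1}V(v_j,v_{m-j}),\qquad m\ge2 .
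\]
The inverses $(m\lambda-J)^{-1}$ are uniformly bounded, so comparison with the Catalan recursion gives $|v_m|\le C^m$. Thus $\Gamma(t)=\xi^*+\sum_{m\ge1}v_mt^m$ is analytic on a disc and solves $\lambda t\Gamma'=V(\Gamma)$. Consequently $\Gamma$ takes values in $\cA$, and $\Phi_\sigma\Gamma(t)=\Gamma(e^{\lambda\sigma}t)$ within the disc.

We claim that $\Gamma(t)\in\R^d_{\ge0}$ for small $t>0$. Choose a norm in which $\|e^{\sigma J}\|\le e^{5\lambda\sigma/4}$ for $\sigma\ge0$. In a small ball around $\xi^*$, the distance between two solutions grows by a factor of at most $e^{3\lambda\sigma/2}$ in time $\sigma$. For large $\sigma$, the point $\xi^*+e^{-\lambda\sigma}tv_1$ lies in the orthant and is within $O(e^{-2\lambda\sigma})$ of $\Gamma(e^{-\lambda\sigma}t)$. Its image under $\Phi_\sigma$ lies in the orthant and is within $O(e^{-\lambda\sigma/2})$ of $\Gamma(t)$. Letting $\sigma\to\infty$ proves the claim.

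\medskip
\noindent\emph{Step 3: the maximum principle.} For complex $t$ in the disc, invariance and upper semicontinuity give
\[
u(\Gamma(t))=\limsup_{\sigma\to\infty}u(\Gamma(e^{-\lambda\sigma}t))\le u(\xi^*).
\]
The subharmonic function $u\circ\Gamma$ attains its maximum at $0$, so it is constant. For small $t>0$, the points $\Gamma(t)$ lie on an orbit in $\cA_+$ that issues from $\xi^*$. Hence $|\Gamma(t)|\le|\xi^*|$ and $\Gamma(t)\in\Omega$. By the choice of $\xi^*$, $|\Gamma(t)|=|\xi^*|$. Lemma \ref{lem:lyap} then gives $\cE(\Gamma(t))\le\cE(\xi^*)$, and the choice of $\xi^*$ forces equality. By the same lemma, $\Gamma(t)$ is balanced, and so is an equilibrium. This contradicts $V(\Gamma(t))=\lambda tv_1+O(t^2)$. Hence $\xi^*$ is stable.
\end{proof}

\end{document}
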